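\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\One}[1]{\mathbf 1\{#1\}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\eps}{\varepsilon}

\title{The Cost of Shared Permutations for FDR Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to test many features is to draw one set of random permutations, use it to compute a p-value for every feature, and apply the Benjamini--Hochberg (BH) procedure. The shared draws make the p-values dependent even when the features are independent. We settle whether this practice controls the false discovery rate (FDR). It does not: at every nominal level $\alpha$, it can fail for the ordinary correlation statistic with independent features. The failure is nevertheless bounded. The FDR is at most $2.05\,\alpha$, whatever the statistics and the numbers of features, observations and permutations. We also find the cost of sharing, with its sharp leading constant, in two regimes. If discoveries are reported only when the BH threshold is at least $k$ times the smallest attainable p-value, the worst-case inflation is $1+(1+o(1))\sqrt{(\log k)/k}$. If the usual ``$+1$'' in the numerator of the p-value is replaced by ``$+a$'', it is $1+(1+o(1))(\log a)/(2a)$. The upper bounds extend to general Monte Carlo tests under a positive dependence condition, and they give corrected procedures with finite-sample FDR control.
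\end{abstract}

\section{Introduction}

Permutation tests give valid p-values without a parametric model, and the procedure of \citet{benjamini1995controlling} turns independent valid p-values into a list of discoveries with controlled \emph{false discovery rate} (FDR). The two are routinely combined when many features are measured on the same subjects.

The full permutation group is almost always too large to enumerate, so one samples $B$ of its elements. It is convenient to sample them only once. The response is shuffled $B$ times, and each shuffled response is compared with all the features, often in a single matrix product. Each resulting p-value is valid on its own. However, an unrepresentative sample of permutations now affects all the features together, and its effect does not average out as the number of features grows.

The usual theory does not cover this situation. Unconditionally, the p-values are valid but dependent. Conditionally on the permutations, they are independent when the features are, but they are no longer valid. We therefore ask:
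\emph{Does BH control the FDR when independent features share their random permutations, and if not, how large can the error be?}

\section{P-Values from Shared Draws}\label{sec:setting}

{\bf Setting.}
We test hypotheses $H_1,\ldots,H_m$ using data $X$. Let $\omega,\omega_1,\ldots,\omega_B$ be i.i.d.\ random elements independent of $X$. For each $j$, the data determine a set $A_j(X)$ of draws that look at least as extreme as the observation. Define
\begin{equation}\label{eq:UN}
 U_j=\PP\bigl(\omega\in A_j(X)\mid X\bigr),
 \qquad
 N_j=\sum_{b=1}^B\One{\omega_b\in A_j(X)}.
\end{equation}
We call $U_j$ the \emph{exact p-value}. We assume that $\PP(U_j\le u)\le u$ for all $u\in[0,1]$ when $H_j$ is true. The analyst sees only the count $N_j$, and usually reports $(N_j+1)/(B+1)$.

The main example is a \emph{permutation problem}. There are $m$ mutually independent features $X_1,\ldots,X_m\in\mathbb R^n$, and $H_j$ states that the coordinates of $X_j$ are exchangeable. The draws are uniform permutations of $\{1,\ldots,n\}$, and
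\[
 A_j(X)=\{\omega:\ T_j(\omega X_j)\ge T_j(X_j)\}
\]
for a fixed statistic $T_j$.

To treat the standard p-value and its corrections together, let $d=(d_r)_{r\ge1}$ be a nondecreasing sequence with $d_r\ge r$, and put
\begin{equation}\label{eq:p}
 p_j=\frac{d_{N_j+1}}{B+1}.
\end{equation}
We consider three choices, with integers $k,a\ge1$:
\begin{equation}\label{eq:choices}
 \text{standard: } d_r=r,\qquad
 \text{floor: } d_r=\max(r,k),\qquad
 \text{offset: } d_r=r+a-1 .
\end{equation}

{\bf Why sharing matters.}
The Monte Carlo error in the null distribution function is a random function of the threshold, and BH chooses its threshold using the same draws. We show that the errors at nearby thresholds can be almost independent. BH then has many chances to stop at a threshold where the error favors rejection. The total harm is limited because a count can only rarely be much smaller than the exact p-value predicts.

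\subsection{Key Contributions}

{\bf Failure of FDR control.}
At every level, BH with standard p-values can fail in a permutation problem (Theorem~\ref{thm:sharp}). The example uses the correlation statistic and features that are nonzero for a single subject.

{\bf A universal bound.}
The FDR is at most $2.05$ times the usual BH bound (Corollary~\ref{cor:three}). This follows from an inequality that holds for every sequence $d$ (Theorem~\ref{thm:main}).

{\bf Sharp constants.}
For the floor and the offset, our upper and lower bounds on the excess FDR agree to first order, including the constant (Theorem~\ref{thm:sharp}). For the standard p-values we do not determine the exact worst-case inflation. We prove only that it lies in $(1,2.05)$.

\section{Related Work}

{\bf Random permutations.}
Tests based on sampled permutations go back to \citet{dwass1957}. The validity of $(N_j+1)/(B+1)$ is discussed by \citet{phipson2010} and \citet{hemerik2018}. It holds on average over the draws, and need not hold for a fixed set of permutations \citep{southworth2009,ramdas2023}. A fixed subgroup does give valid p-values \citep{koning2024}, so the difficulty studied here is specific to sampling.

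{\bf Multiple testing with Monte Carlo p-values.}
Shared permutations are essential to the familywise error methods of \citet{westfall1993}. For the FDR, \citet{guo2008} and \citet{gandy2014} seek to reproduce the decisions that the exact p-values would give, and \citet{fischer2024} study sequential Monte Carlo p-values. Our question concerns the FDR at a fixed budget $B$ with common draws. We know of no earlier finite-sample answer to it.

{\bf A common null sample.}
When all statistics are ranked against one sample from a common null distribution, the p-values are conformal p-values, and BH controls the FDR \citep{bates2023,mary2022}. In that case the sets $A_j(X)$ are nested. In a permutation problem they need not be, and Theorem~\ref{thm:sharp} shows that the conclusion does not carry over.

{\bf Bounds under weaker assumptions.}
Under arbitrary dependence, BH can lose a factor of order $\log m$ \citep{benjamini2001control,guo2008rao}. The preprint \citet{condind2026} studies the worst case when the null p-values are conditionally independent, with a common random distribution function that is uniform on average. We use, in addition, the binomial law of the counts. \citet{barber2025} prove the bound $1.93\alpha$ for independent p-values that are valid on average over the hypotheses. Shared permutations give validity on average over the draws, which is a different condition.

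{\bf Positive dependence.}
One step of our proof is the telescoping argument for positively dependent p-values \citep{benjamini2001control,blanchard2008,finner2009false}. We state its hypothesis in the form used by \citet{lee2026}, in which one vector is positively regression dependent with respect to another.

\section{Multiple Testing with Shared Draws}

\subsection{Notation}

Write $[m]=\{1,\ldots,m\}$ and $M=B+1$. Let $I_0$ be the set of true nulls, and let $\pi_0=|I_0|/m$. The vector $p_{-j}$ consists of all the p-values except $p_j$. A set of vectors is \emph{increasing} if it is closed under increasing any coordinate. We write $\Gamma_r$ for a sum of $r$ independent standard exponential variables, so that $\PP(\Gamma_r>x)=\PP(\Poi(x)\le r-1)$.

\subsection{Review of the Benjamini--Hochberg Procedure}

At level $\alpha\in(0,1)$, BH computes
\[
 R=\max\bigl\{r\in\{0,\ldots,m\}:\ \#\{j:p_j\le \alpha r/m\}\ge r\bigr\}
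\]
and rejects the $R$ hypotheses with $p_j\le\alpha R/m$. Its FDR is the expected number of rejected true nulls divided by $\max(R,1)$, with the ratio taken inside the expectation. In a permutation problem with a fresh set of permutations for each feature, the standard p-values are independent and valid, so $\FDR\le\pi_0\alpha$.

The floor in \eqref{eq:choices} has a direct interpretation. BH with floored p-values returns the standard BH discoveries if the standard threshold $\alpha R/m$ is at least $k/M$, and otherwise returns nothing. Results for the floor therefore describe the unmodified procedure on the event that its threshold is well resolved by the draws.

\subsection{Theoretical Guarantee}

Our dependence condition relates the reported p-values to the unobserved exact ones.

\begin{condition}\label{cond}
For every $j\in I_0$ and every increasing set $D$, the function $u\mapsto\PP(p_{-j}\in D\mid U_j\le u)$ is nondecreasing where it is defined.
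\end{condition}

The condition holds in every permutation problem. Indeed, $U_j$ is a function of $X_j$, while $p_{-j}$ is a function of the other features and the draws, so the two are independent. It also covers simulation-based tests with dependent statistics. Suppose that $A_j(X)=\{\omega:W_j(\omega)\le U_j\}$, where each $W_j(\omega)$ is uniform, and that $u\mapsto\PP((U_1,\ldots,U_m)\in D\mid U_j\le u)$ is nondecreasing for all $j\in I_0$ and increasing $D$. Given the draws, each $p_l$ is a nondecreasing function of $U_l$, and Condition~\ref{cond} follows.

\begin{theorem}[FDR bound with shared draws]\label{thm:main}
Under Condition~\ref{cond}, for all $m$, $B$ and $\alpha$, BH applied to the p-values \eqref{eq:p} satisfies $\FDR\le K(d)\,\pi_0\alpha$, where
\begin{equation}\label{eq:K}
 K(d)=\inf_{c\ge1}\left\{c+\sum_{r=1}^\infty\frac{\PP(\Gamma_r>c\,d_r)}{d_r}\right\}.
\end{equation}
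\end{theorem}

The two terms in \eqref{eq:K} correspond to two kinds of false discovery. In the first kind, the exact p-value is at most $c$ times the BH threshold. In the second, the reported p-value understates the exact one by more than a factor $c$. Only the first kind requires an assumption on dependence.

\begin{corollary}\label{cor:three}
The constant in Theorem~\ref{thm:main} satisfies the following bounds.
\begin{enumerate}
\item[(i)] For the standard p-values, $K(d)<2.05$.
\item[(ii)] For the floor $k$, every $\eps>0$, and $h=\eps-\log(1+\eps)$,
\[
 K(d)\le1+\eps+\frac{e^{-kh}}{k}\left(\frac1\eps+\frac1{1-e^{-h}}\right).
\]
In particular, $K(d)\le1+(1+o(1))\sqrt{(\log k)/k}$ as $k\to\infty$.
\item[(iii)] For the offset $a$, we have $K(d)\le1+(1+o(1))(\log a)/(2a)$ as $a\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Running BH at level $\alpha/K(d)$ controls the FDR at $\pi_0\alpha$ and needs no additional draws. For example, $\eps=0.08$ in part (ii) gives $K(d)<1.1$ for the floor $k=1000$.
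\end{remark}

\section{Application: The Worst Case for Permutation Tests}\label{sec:app}

Let $\kappa(d,\alpha)$ be the supremum of $\FDR/\alpha$ over all permutation problems, that is, over $n,m,B$, the statistics, and the laws of the independent features. Theorem~\ref{thm:main} gives $\kappa(d,\alpha)\le K(d)$.

For lower bounds we use the following \emph{singleton model}. The $n$ subjects have fixed responses $y_1>\cdots>y_n$. Feature $j$ is the indicator vector of one subject $J_j$, as for a genetic variant with a single carrier. Every feature is tested with the correlation statistic $T(x)=\sum_i y_ix_i$. Under the null, $J_j$ is uniform on $[n]$. Under the alternative, it is uniform on $[L]$ for some $L<n$, so the carrier has one of the $L$ largest responses.

A permutation $\omega$ moves the carrier from $i$ to $\omega(i)$. Hence all the features with carrier $i$ have the same count,
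\begin{equation}\label{eq:Z}
 Z_i^{(n)}=\#\{b\le B:\ \omega_b(i)\le i\}.
\end{equation}
For different carriers these counts involve different entries of the permutations, and for large $n$ they are nearly independent. This leads to a lower bound in terms of independent Poisson variables.

\begin{proposition}\label{prop:poisson}
Let $s>0$, $\theta\in(\alpha,1)$ and $L\in\mathbb N$. Let $Z_1,\ldots,Z_L$ be independent, with $Z_i\sim\Poi(is)$. Then
\[
 \kappa(d,\alpha)\ge\frac1\theta\,
 \PP\Bigl(\max_{i\le\ell}d_{Z_i+1}<\theta\ell s\ \text{ for some }\ell\le L\Bigr).
\]
\end{proposition}

If $s$ is slightly larger than $\sqrt k$, there are $k^{1/2-o(1)}$ independent counts with mean close to $k$. One of them is likely to fall below its mean by about $\sqrt{k\log k}$. This matches the upper bounds.

\begin{theorem}[Failure of FDR control and its sharp size]\label{thm:sharp}
Fix any $\alpha\in(0,1)$.
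\begin{enumerate}
\item[(i)] For the standard p-values, $1<\kappa(d,\alpha)<2.05$. In particular, BH does not control the FDR at level $\alpha$.
\item[(ii)] For the floor $k$, as $k\to\infty$,
\[
 \kappa(d,\alpha)=1+(1+o(1))\sqrt{\frac{\log k}{k}}.
\]
\item[(iii)] For the offset $a$, as $a\to\infty$,
\[
 \kappa(d,\alpha)=1+(1+o(1))\,\frac{\log a}{2a}.
\]
\end{enumerate}
All three lower bounds hold within the singleton model.
\end{theorem}

Thus, as $\eps\to0$, keeping the worst-case inflation below $1+\eps$ requires an offset asymptotic to $\log(1/\eps)/(2\eps)$, or a floor asymptotic to $2\log(1/\eps)/\eps^2$.

\section{Discussion}

Reusing random permutations across independent features invalidates the BH guarantee, but costs at most a constant factor. The cost vanishes at an explicit, sharp rate as the threshold becomes well resolved. Three questions remain. The first is the exact value of $\kappa(d,\alpha)$ for the standard p-values. The second is to identify statistics and data distributions for which sharing costs nothing. The third is to find conditions on dependent features that imply Condition~\ref{cond} for permutation tests.

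\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first replace a null exact p-value by a uniform variable.

\begin{lemma}\label{lem:uniform}
Fix $j\in I_0$ and assume Condition~\ref{cond}. On an extension of the probability space there are variables $U^*$ and $N^*$ such that:
\begin{enumerate}
\item[(a)] $U^*$ is uniform on $(0,1)$, the law of $N^*$ given $U^*$ is $\Bin(B,U^*)$, and $N^*\le N_j$;
\item[(b)] for every increasing set $D$, the function $u\mapsto\PP(p_{-j}\in D\mid U^*\le u)$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $U_j$, and let $V,V_1,\ldots,V_B$ be independent uniform variables, independent of the data and the draws. Put
\[
 U^*=F(U_j-)+V\bigl(F(U_j)-F(U_j-)\bigr),\qquad
 N^*=\sum_{b=1}^B\One{\omega_b\in A_j(X)}\,\One{V_b\le U^*/U_j}.
\]
The variable $U^*$ is uniform. Validity of $U_j$ gives $U^*\le F(U_j)\le U_j$ and $U_j>0$ almost surely. Given $(X,V)$, the summands of $N^*$ are independent Bernoulli variables with mean $U^*$. This proves (a).

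For (b), write $E=\{p_{-j}\in D\}$. For $u\in(0,1)$ let $y=\inf\{x:F(x)\ge u\}$, and write $u=(1-\lambda)F(y-)+\lambda F(y)$ with $\lambda\in[0,1]$. Then
\[
 \PP(E\mid U^*\le u)=
 \frac{(1-\lambda)\PP(E,\,U_j<y)+\lambda\PP(E,\,U_j\le y)}{(1-\lambda)F(y-)+\lambda F(y)}.
\]
If $F(y-)=0$, this equals $\PP(E\mid U_j\le y)$. Otherwise it moves monotonically from $\PP(E\mid U_j<y)$ to $\PP(E\mid U_j\le y)$ as $\lambda$ goes from $0$ to $1$. By Condition~\ref{cond} and its left limits,
\[
 \PP(E\mid U_j\le y')\le\PP(E\mid U_j<y)\le\PP(E\mid U_j\le y)
\]
whenever $y'<y$ and $F(y')>0$. This proves monotonicity on $(0,1)$. The function is continuous at $1$ and constant afterwards.
\end{proof}

\paragraph{Leaving out one hypothesis.}
Let $R_j\ge1$ be the number of BH rejections when $p_j$ is replaced by $0$, and put $t_j=\alpha R_j/m$. Then $R_j$ is a coordinatewise nonincreasing function of $p_{-j}$. If $H_j$ is rejected, replacing $p_j$ by $0$ does not change the number of p-values below any threshold $\alpha r/m$ with $r\ge R$. Hence $R_j=R$ and $p_j\le t_j$ in that case, and
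\begin{equation}\label{eq:loo}
 \FDR\le\frac\alpha m\sum_{j\in I_0}\EE\left[\frac{\One{p_j\le t_j}}{t_j}\right].
\end{equation}

\paragraph{Splitting the rejection event.}
Fix $j\in I_0$ and $c\ge1$. Take $U^*$ and $N^*$ from Lemma~\ref{lem:uniform}, and put $q=d_{N^*+1}/M$. Since $d$ is nondecreasing, $q\le p_j$. If $p_j\le t_j$ and $U^*>ct_j$, then $U^*>cq$ and $1/t_j\le1/q$. Therefore
\begin{equation}\label{eq:split}
 \frac{\One{p_j\le t_j}}{t_j}
 \le\frac{\One{U^*\le ct_j}}{t_j}+\frac{\One{U^*>cq}}{q}.
\end{equation}
The last term does not involve the BH threshold.

\paragraph{The first term.}
Put $x_r=c\alpha r/m$. Since $\PP(U^*\le x_r)\le x_r$,
\[
 \EE\left[\frac{\One{U^*\le ct_j}}{t_j}\right]
 =\sum_{r=1}^m\frac{c}{x_r}\,\PP(U^*\le x_r,\ R_j=r)
 \le c\sum_{r=1}^m\PP(R_j=r\mid U^*\le x_r).
\]
Let $g_r=\PP(R_j\le r\mid U^*\le x_r)$ for $r\ge1$, and let $g_0=0$. The event $\{R_j\le r-1\}$ is increasing in $p_{-j}$. Lemma~\ref{lem:uniform}(b) thus gives $\PP(R_j\le r-1\mid U^*\le x_r)\ge g_{r-1}$. The last sum is at most $\sum_r(g_r-g_{r-1})\le1$, so the first term of \eqref{eq:split} has expectation at most $c$.

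\paragraph{The second term.}
By Lemma~\ref{lem:uniform}(a),
\[
 \EE\left[\frac{\One{U^*>cq}}{q}\right]
 =\sum_{r=1}^{M}\frac1{d_r}\int_0^1\One{u>cd_r/M}\;M\binom B{r-1}u^{r-1}(1-u)^{M-r}\,du.
\]
The density in this integral is that of the $r$-th smallest of $M$ independent uniform variables. The integral is therefore $0$ if $cd_r\ge M$, and is $\PP(\Bin(M,cd_r/M)\le r-1)$ otherwise.

We use the following part of Theorem~4 of \citet{hoeffding1956}. If $S$ is a sum of $n'$ independent Bernoulli variables with $\EE S=x$, and $b$ is an integer with $0\le b\le x-1$, then $\PP(S\le b)\le\PP(\Bin(n',x/n')\le b)$. View $\Bin(M,x/M)$ as such a sum by adding $n'-M$ trials of success probability zero, and let $n'\to\infty$. For $r\le x\le M$ we obtain
\[
 \PP(\Bin(M,x/M)\le r-1)\le\PP(\Poi(x)\le r-1)=\PP(\Gamma_r>x);
\]
see also \citet{anderson1967}. This applies with $x=cd_r\ge r$. The second term of \eqref{eq:split} thus has expectation at most $\sum_{r\ge1}\PP(\Gamma_r>cd_r)/d_r$.

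Substituting both bounds in \eqref{eq:loo} and taking the infimum over $c$ proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:three}}

\paragraph{Standard p-values.}
Take $c=3/2$. Realize the $\Gamma_r$ as the partial sums of one exponential sequence, and consider the random walk $S_r=\Gamma_r-cr$. Let $\tau$ be the first $r$ with $S_r>0$. The Sparre Andersen identity \citep[Section XII.7]{feller1971}, valid for every random walk, states that
\[
 \sum_{r\ge1}\frac{\PP(S_r>0)}r=-\log\PP(\tau=\infty).
\]
Put $\gamma=0.58$. Since $\EE e^{\gamma S_1}=e^{-0.87}/0.42<1$, the process $e^{\gamma S_r}$ is a nonnegative supermartingale starting from $1$. By memorylessness, $S_\tau$ is standard exponential given $\tau<\infty$. Optional stopping gives $\PP(\tau<\infty)/(1-\gamma)\le1$, that is, $\PP(\tau=\infty)\ge\gamma$. Hence
\[
 K(d)\le\tfrac32-\log0.58<2.05.
\]

For the other two parts we use the Chernoff bound
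\begin{equation}\label{eq:chernoff}
 \PP(\Gamma_r>x)\le e^{-\lambda x}(1-\lambda)^{-r},\qquad 0<\lambda<1.
\end{equation}

\paragraph{Floor.}
Take $c=1+\eps$ and $\lambda=\eps/c$, so that $(1-\lambda)^{-1}=c$. For $r\ge k$, \eqref{eq:chernoff} gives $\PP(\Gamma_r>cr)\le e^{-rh}$. For $r<k$, it gives $\PP(\Gamma_r>ck)\le e^{-kh}c^{-(k-r)}$. Since $d_r\ge k$, summing the two geometric series proves the displayed bound.

For $\eps=\sqrt{(\log k)/k}$ we have $kh=\frac12\log k+o(1)$. The last term of the bound is then $O(k^{-1/2}/\log k)=o(\eps)$.

\paragraph{Offset.}
For large $a$, put
\[
 \lambda=\frac{\log a+\log\log a}{a-1}\le\frac12,\qquad c=1+\frac\lambda2+\lambda^2.
\]
Since $-\log(1-\lambda)\le\lambda+\lambda^2/2+2\lambda^3/3$, we have $e^{-\lambda c}/(1-\lambda)\le e^{-\lambda^3/3}$. By \eqref{eq:chernoff} and $d_r\ge r$,
\[
 \sum_{r\ge1}\frac{\PP(\Gamma_r>cd_r)}{d_r}
 \le e^{-\lambda(a-1)}\sum_{r\ge1}\frac{e^{-r\lambda^3/3}}r
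 =\frac{-\log(1-e^{-\lambda^3/3})}{a\log a}=O(1/a).
\]
Finally, $c-1=(1+o(1))(\log a)/(2a)$. \qed

\subsection{Proof of Proposition~\ref{prop:poisson}}

Take the singleton model with $n>L\theta/\alpha$ and $B=\lceil sn\rceil$. Define
\[
 \beta_n=\frac{L(\theta/\alpha-1)}{n-L}\in(0,1).
\]
Let $\lfloor\beta_nm\rfloor$ of the $m$ independent features be non-null. We first let $m\to\infty$ with $n$ and the permutations held fixed, and then let $n\to\infty$.

\paragraph{The false discovery proportion.}
Let $C_i$ be the number of features with carrier $i$, and let $C_i^0$ be the number of null features among them. By the law of large numbers and the choice of $\beta_n$, almost surely
\begin{equation}\label{eq:lln}
 \frac{C_i^0}m\to\frac{1-\beta_n}n,\qquad
 \frac{C_i}m\to
 \begin{cases}
 \dfrac{1-\beta_n}{n}+\dfrac{\beta_n}{L}=\dfrac{\theta}{\alpha n},&i\le L,\\[8pt]
 \dfrac{1-\beta_n}n,&i>L.
 \end{cases}
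\end{equation}
Features with the same carrier have the same p-value, so they are rejected together. Whenever $R\ge1$, the false discovery proportion is therefore at least the minimum of $C_i^0/C_i$ over the nonempty classes. By \eqref{eq:lln}, this minimum converges to $(1-\beta_n)\alpha/\theta$.

\paragraph{An event that forces a rejection.}
With the counts \eqref{eq:Z}, define
\[
 E_n=\Bigl\{\max_{i\le\ell}d_{Z_i^{(n)}+1}<\theta\ell s\ \text{ for some }\ell\le L\Bigr\}.
\]
This event depends only on the permutations. Suppose it occurs, with index $\ell$. Since $M\ge sn$, the p-values attached to the carriers $1,\ldots,\ell$ are strictly smaller than $\theta\ell/n$, and they do not depend on $m$. The number of features with these carriers is $r=C_1+\cdots+C_\ell$, and $\alpha r/m\to\theta\ell/n$ by \eqref{eq:lln}. Thus $R\ge r\ge1$ for all large $m$. Fatou's lemma gives
\begin{equation}\label{eq:finite-n}
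 \kappa(d,\alpha)\ge\liminf_{m\to\infty}\frac{\FDR}\alpha\ge\frac{1-\beta_n}\theta\,\PP(E_n).
\end{equation}

\paragraph{The Poisson limit.}
For a uniform permutation $\omega$ and $i\le L$, the event $\{\omega(i)\le i\}$ has probability $i/n$. Any two of these events occur together with probability $O(n^{-2})$. Hence, for $z\in[0,1]^L$,
\[
 \EE\prod_{i\le L}z_i^{Z_i^{(n)}}
 =\Bigl(1+\sum_{i\le L}\frac in(z_i-1)+O(n^{-2})\Bigr)^B
 \longrightarrow\prod_{i\le L}e^{is(z_i-1)}.
\]
So $(Z_i^{(n)})_{i\le L}$ converges in law to $(Z_i)_{i\le L}$. The variables are integer valued, so the convergence holds in total variation. Since $\beta_n\to0$, letting $n\to\infty$ in \eqref{eq:finite-n} proves the proposition. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

The upper bounds follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:three}. The three lower bounds follow from one estimate.

\begin{lemma}\label{lem:lower}
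Fix $\alpha\in(0,1)$ and $\eta\in(0,1/4]$. There is $k_0$ such that the following holds for all real $k\ge k_0$ and all $1\le a\le\frac35\sqrt{k\log k}$. If $d_r\le\max(r+a-1,k)$ for every $r$, then
\[
 \kappa(d,\alpha)\ge1+\frac{(1-\eta)\sqrt{k\log k}-a}{(1+2\eta)k}-\frac2k.
\]
\end{lemma}

\begin{proof}
Set
\[
 s=\sqrt k\log k,\quad
 \Delta=(1-\eta)\sqrt{k\log k},\quad
 L=\Bigl\lfloor\frac{(1+2\eta)k}s\Bigr\rfloor,\quad
 \delta=\frac{\Delta-a-1}{(1+2\eta)k},\quad
 \theta=1-\delta.
\]
For large $k$ we have $\delta>0$, and $\delta\to0$ uniformly in $a$. In particular $\theta\in(\alpha,1)$. Let $Z_1,\ldots,Z_L$ be as in Proposition~\ref{prop:poisson}, and let $\mathcal L=\{\ell\le L:\ell s\ge(1+\eta)k\}$. Then $|\mathcal L|=k^{1/2-o(1)}$.

\emph{Some count is low.}
For $\ell\in\mathcal L$, the mean $\mu=\ell s$ lies in $[k,2k]$. By Stirling's formula, uniformly over integers $z\in[\mu-\Delta-\sqrt k,\ \mu-\Delta]$,
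\[
 \PP(Z_\ell=z)=\frac{1+o(1)}{\sqrt{2\pi\mu}}\exp\Bigl(-\frac{(\mu-z)^2}{2\mu}\Bigr),
\]
because $(\mu-z)^3/\mu^2\to0$. Summing over these integers gives
\[
 \PP(Z_\ell\le\ell s-\Delta)\ge k^{-(1-\eta)^2/2-o(1)}.
\]
Let $G_1$ be the event that $Z_\ell\le\ell s-\Delta$ for some $\ell\in\mathcal L$. By independence, and since $\frac12-\frac12(1-\eta)^2>\eta/2$, we have $\PP(G_1^c)\le\exp(-k^{\eta/2})$ for large $k$.

\emph{No count is too high.}
Let $G_2$ be the event that $Z_i\le is+s/2$ for all $i\le L$. Bernstein's inequality gives $\PP(\Poi(\mu)\ge\mu+x)\le\exp(-x^2/(2\mu+2x))$. For large $k$ we have $is\le2k$ and $s/2\le k$, so
\[
 \PP(G_2^c)\le L\exp\bigl(-(\log k)^2/24\bigr).
\]
Thus $\PP(G_1\cap G_2)\ge1-1/(2k)$ for large $k$.

\emph{The crossing.}
On $G_1\cap G_2$, take $\ell\in\mathcal L$ with $Z_\ell\le\ell s-\Delta$. For $i<\ell$ we have $Z_i\le\ell s-s/2\le\ell s-\Delta$, since $s\ge2\Delta$ for large $k$. Consequently
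\[
 \max_{i\le\ell}d_{Z_i+1}\le\max(\ell s-\Delta+a,\ k).
\]
Both entries on the right are smaller than $\theta\ell s$. For the first, $\ell s\le(1+2\eta)k$ gives $\delta\ell s\le\Delta-a-1$. For the second, $\theta\ell s\ge(1-\delta)(1+\eta)k>k$ for large $k$. Proposition~\ref{prop:poisson} now yields
\[
 \kappa(d,\alpha)\ge\frac{1-1/(2k)}{1-\delta}\ge1+\delta-\frac1k,
\]
which implies the claim.
\end{proof}

For the standard p-values, apply Lemma~\ref{lem:lower} with $a=1$, $\eta=1/4$ and any sufficiently large $k$. This gives $\kappa(d,\alpha)>1$ and proves (i).

For the floor $k$, apply the lemma with $a=1$. It gives
\[
 \liminf_{k\to\infty}\frac{\kappa(d,\alpha)-1}{\sqrt{(\log k)/k}}\ge\frac{1-\eta}{1+2\eta}.
\]
Letting $\eta\to0$ proves (ii).

For the offset $a$, take $k=2a^2/\log a$. Then $\sqrt{k\log k}=(2+o(1))a$, so the lemma applies for large $a$. It gives
\[
 \kappa(d,\alpha)-1\ge\Bigl(\frac{1-2\eta}{1+2\eta}+o(1)\Bigr)\frac ak
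 =\Bigl(\frac{1-2\eta}{1+2\eta}+o(1)\Bigr)\frac{\log a}{2a}.
\]
Letting $\eta\to0$ proves (iii). \qed

\end{document}
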